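\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemmaA}{Lemma A.1}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\del}{\partial}
\newcommand{\dba}{\ol\del}
\newcommand{\dnmap}{\Lambda_\gamma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Reconstruction of conductivities in the plane]
{A short reconstruction of Lipschitz conductivities in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Knudsen and Tamasan that a
conductivity $\gamma\in C^{1+\epsilon}(\ol\Om)$ in a plane domain can be
reconstructed from its Dirichlet to Neumann map. The proof needs only
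that $\gamma$ is Lipschitz. We solve one linear equation on a circle,
containing Bukhgeim's quadratic phase, and show that the first Fourier
coefficient of the solution gives $\del\log\gamma$ in the limit. The
estimates come from Plancherel's theorem, and no inverse scattering
theory is used.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\R^2$ be a bounded smooth domain, and let $\gamma$ be a
bounded real function on $\Om$ with a positive lower bound. Each
$f\in H^{1/2}(\del\Om)$ is the trace of exactly one $u\in H^1(\Om)$ with
\begin{equation}\label{cond}
  \nabla\cdot\gamma\nabla u=0\quad\text{in }\Om .
\end{equation}
The Dirichlet to Neumann map
$\dnmap:H^{1/2}(\del\Om)\to H^{-1/2}(\del\Om)$ is given by
\[
  \langle\dnmap f,\varphi|_{\del\Om}\rangle
  =\int_\Om\gamma\,\nabla u\cdot\nabla\varphi\,d\mu,
  \qquad\varphi\in H^1(\Om),
\]
where $\mu$ is area measure. It records the current that a voltage $f$
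drives through the boundary. Calder\'on \cite{calderon} asked whether
$\dnmap$ determines $\gamma$ and how $\gamma$ might be calculated. The
second question, which underlies electrical impedance tomography, is
our subject.

The first global solution in the plane is due to Nachman
\cite{nachman}, who reconstructed $\gamma\in W^{2,p}$, $p>1$. Brown and
Uhlmann \cite{BU} obtained uniqueness in $W^{1,p}$, $p>2$, by passing
to a first order system, and Knudsen and Tamasan \cite{KT} made that
argument constructive for $\gamma\in C^{1+\epsilon}(\ol\Om)$. Astala
and P\"aiv\"arinta \cite{AP,AP2} then treated $\gamma\in L^\infty$; a
new proof of their uniqueness theorem has been given by Harrach
\cite{harrach}. Nachman, Regev and Tataru \cite{NRT} reconstructed
conductivities with $\log\gamma\in\dot H^1$ and $\gamma=1$ on the
boundary. All these works use solutions that behave like $e^{ikz}$, and
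study their dependence on the complex parameter $k$.

A second approach began with Bukhgeim \cite{bukhgeim}, who replaced the
linear phase by a quadratic one and recovered a potential at the
stationary point. For the Schr\"odinger equation this has led to
reconstruction formulas \cite{AFR,tejero}. Taking norms or averages
with respect to the stationary point, as we shall do, is an established
way to handle rough potentials \cite{blasten,BTW,tejero,CW}.

The work closest to ours is that of Lakshtanov, Tejero and Vainberg
\cite{LTV}. They apply Bukhgeim's phase to the system of \cite{BU} and
prove uniqueness for Lipschitz conductivities, which may be complex.
They express the potential as a weak limit of scattering data, averaged
over an annulus of complex frequencies. The remainder is written in
terms of products of two Cauchy transforms and is estimated in mixed
norms by the Hausdorff--Young inequality. They show that $\dnmap$
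determines their scattering data, but do not compute the data from it.

We combine these ideas with the way boundary values are identified in
\cite{KT} to obtain a short proof of the following result.

\begin{theorem}\label{main}
Let $\Om\subset\R^2$ be a bounded smooth domain and let $\gamma$ be a
positive Lipschitz function on $\ol\Om$. Then $\gamma$ can be
reconstructed from $\dnmap$, by the four steps listed in
Section~\ref{outline}.
\end{theorem}

Functions in $C^{1+\epsilon}(\ol\Om)$ are Lipschitz, so this contains
\cite[Theorem 1.1]{KT}. Two things make the proof short. First, the
whole remainder is bounded at once by the $L^2$ norms of two Cauchy
transforms, and Plancherel's theorem in the stationary point shows that
these are small. This replaces the $\dba$-equation in $k$, the decay of
the scattering transform and the Liouville theorem for pseudoanalytic
functions in \cite{KT}, and also the frequency averages and mixed norms
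in \cite{LTV}. Second, we write the system for the voltage and its
stream function on a disc. The boundary equation then involves only
$H^1$ traces and Fourier series, so that Schauder estimates, layer
potentials and the normal derivative of $\gamma$ are not needed. No
result on inverse problems is assumed. The final formula does contain
a high frequency limit, which the last step of \cite{KT} avoids, and we
claim no numerical advantage for it.

Section~\ref{outline} fixes the notation and states the algorithm.
Sections~\ref{relation}--\ref{recover} justify it on the disc, and the
appendix reduces the general case to that one.

\section{Outline of the method}\label{outline}

We write $z=x+iy$, $\del=(\del_x-i\del_y)/2$ and
$\dba=(\del_x+i\del_y)/2$. The unit disc is $\D$, and $\theta$ is the
angle on $\del\D$. Functions other than $\gamma$ may be complex valued,
and pairings are bilinear. The symbol $\|\cdot\|$ denotes the norm in
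$L^2(\D)$, or the operator norm on that space.

By Lemma A.1 we may assume, as we do until the appendix, that $\Om=\D$
and that $\gamma=1$ near $\del\D$. Then
\[
  q=\tfrac12\,\del\log\gamma
\]
is bounded and compactly supported in $\D$. Put $M=\|q\|_{L^\infty}$.

We shall use the Cauchy transforms
\[
  Tf(z)=\frac1\pi\int_\D\frac{f(\zeta)}{z-\zeta}\,d\mu(\zeta),\qquad
  \ol Tf(z)=\frac1\pi\int_\D\frac{f(\zeta)}{\ol z-\ol\zeta}\,d\mu(\zeta)
\]
and the following classical facts about them \cite[Chapter 4]{AIM}.
They are bounded on $L^1(\D)$. They are bounded from $L^2(\D)$ to
$H^1(\D)$, and hence compact on $L^2(\D)$. They satisfy
$\dba Tf=\del\ol Tf=f$, and $\ol T\del g=g$ if $g\in H^1(\D)$ has
compact support.

Let $H_+$ and $H_-$ be the subspaces of $H^{1/2}(\del\D)$ whose Fourier
series contain only the terms $e^{in\theta}$ with $n\ge1$ and with
$n\le-1$, respectively. For $\tau>0$ and $w\in\D$ put
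\[
  \Phi(z)=\frac\tau4\,(z-w)^2,
\]
and consider the following linear problem for two functions $a,b$ on
$\del\D$:
\begin{equation}\label{beq}
  \del_\theta\bigl(e^{\Phi}a-e^{\ol\Phi}b\bigr)
  =i\dnmap\bigl(e^{\Phi}a+e^{\ol\Phi}b\bigr),
  \qquad a-1\in H_-,\quad b\in H_+ .
\end{equation}
The conductivity enters it only through $\dnmap$. The algorithm is as
follows.
\begin{enumerate}
\item Pass from $\Om$ to the disc (Lemma A.1).
\item For large $\tau$ and $w\in\D$, find the unique solution $(a,b)$
  of \eqref{beq} (Theorem~\ref{unique}).
\item Form the Fourier coefficient
\begin{equation}\label{sdef}
  s_\tau(w)=\frac\tau{2\pi}\int_0^{2\pi}b(e^{i\theta})e^{-i\theta}\,d\theta .
\end{equation}
\item Obtain $\gamma$ from the limit in $L^1(\D)$ (Theorem~\ref{limit})
\begin{equation}\label{formula}
  \log\gamma=\lim_{\tau\to\infty}\ol Ts_\tau .
\end{equation}
\end{enumerate}
Since only the limit is used, one need not know in advance how large
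$\tau$ must be in the second step.

\section{A relation on the boundary}\label{relation}

In this section we describe the traces of the solutions of
\begin{equation}\label{sys}
  \dba F=\ol q\,G,\qquad \del G=q\,F\qquad\text{in }\D .
\end{equation}
The substitution that links \eqref{sys} to \eqref{cond} is classical in
the theory of pseudoanalytic functions \cite{vekua}. The relation below
is the Hilbert transform relation of \cite{AP}, and it plays the part
of \cite[Theorem 3.2]{KT}.

\begin{theorem}\label{traces}
A pair $h_1,h_2\in H^{1/2}(\del\D)$ is the trace of a solution
$F,G\in H^1(\D)$ of \eqref{sys} if and only if
\[
  \del_\theta(h_1-h_2)=i\dnmap(h_1+h_2).
\]
\end{theorem}

\begin{proof}
Make the invertible substitution
\[
  F=\gamma^{1/2}u+\gamma^{-1/2}v,\qquad G=\gamma^{1/2}u-\gamma^{-1/2}v,
  \qquad u,v\in H^1(\D).
\]
By the product rule,
\[
  \dba F-\ol qG=\gamma^{-1/2}(\gamma\dba u+\dba v),\qquad
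  \del G-qF=\gamma^{-1/2}(\gamma\del u-\del v).
\]
Thus \eqref{sys} is equivalent to
\begin{equation}\label{CR}
  v_x=-i\gamma u_y,\qquad v_y=i\gamma u_x .
\end{equation}
On $\del\D$ we have $2u=F+G$ and $2v=F-G$. So we must show that $(f,g)$
is the trace of a solution $(u,v)$ of \eqref{CR} if and only if
$\del_\theta g=i\dnmap f$.

If \eqref{CR} holds, then for $\varphi\in C^\infty(\ol\D)$ Stokes'
formula gives
\[
  \langle\del_\theta v,\varphi\rangle
  =\int_\D(\varphi_xv_y-\varphi_yv_x)\,d\mu
  =i\int_\D\gamma\,\nabla u\cdot\nabla\varphi\,d\mu .
\]
Compactly supported $\varphi$ show that $u$ solves \eqref{cond}, and
general $\varphi$ then show that $\del_\theta v=i\dnmap u$ on $\del\D$.

Conversely, suppose that $\del_\theta g=i\dnmap f$, and let $u$ solve
\eqref{cond} with trace $f$. The $L^2$ field
$(-i\gamma u_y,i\gamma u_x)$ is curl free, so it is the gradient of
some $v\in H^1(\D)$. By the first part,
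$\del_\theta v=i\dnmap f=\del_\theta g$. After adding a constant, $v$
has trace $g$.
\end{proof}

\section{From $\dnmap$ to $s_\tau$}\label{solve}

In this section we solve \eqref{beq} and express $s_\tau$ as an
integral over $\D$. The function
$e^{\Phi-\ol\Phi}=e^{i\tau\re(z-w)\im(z-w)}$ has modulus one. Put
\[
  p=e^{\Phi-\ol\Phi}q,\qquad
  E_\tau g(w)=\frac\tau{2\pi}\int_\D e^{\Phi-\ol\Phi}g\,d\mu .
\]
Note that $p$ depends on $\tau$ and $w$, while $|p|\le M$. We begin
with the standard properties of $E_\tau$; compare \cite{blasten,CW}.

\begin{lemma}\label{phase}
\textup{(i)} If $g\in L^2(\D)$, then $\|E_\tau g\|\le\|g\|$, and
$\|E_\tau g-g\|\to0$ as $\tau\to\infty$.

\textup{(ii)} If $g\in L^1(\D)$, then
$\tau^{-1}\sup_w|E_\tau g(w)|\to0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Extend $g$ by zero. Then $E_\tau g$ is the convolution of $g$ with
$\frac\tau{2\pi}e^{i\tau xy}$, so
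$\widehat{E_\tau g}(\xi)=e^{-i\xi_1\xi_2/\tau}\,\widehat g(\xi)$.
Plancherel's theorem and dominated convergence give (i). If
$g\in C_0^\infty(\D)$, then $|E_\tau g|\le\|\widehat g\|_{L^1}$, which
gives (ii). The general case follows by density, because
$\tau^{-1}|E_\tau g|\le\|g\|_{L^1}$.
\end{proof}

\begin{lemma}\label{neumann}
There is $\tau_0\ge2$ such that, for $\tau\ge\tau_0$ and $w\in\D$, the
system
\begin{equation}\label{inteq}
  A=1+T(\ol pB),\qquad B=\ol T(pA)
\end{equation}
has a unique solution $A,B\in L^2(\D)$. The solution depends
continuously on $w$ and satisfies
\begin{equation}\label{Bbound}
  \|B\|\le2\|\ol Tp\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $Kf=\ol T(p\,Tf)$. Eliminating $A$ leaves the equation
$B=\ol Tp+K(\ol pB)$. All assertions follow from the Neumann series
once $M\|K\|\le1/2$. It therefore suffices to show that $\|K\|\to0$ as
$\tau\to\infty$, uniformly in $w$.

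The compact operators $\ol T$ and $T$ are norm limits of operators of
finite rank, and $|p|\le M$. So we may replace them by fixed operators
of rank one, $f\mapsto g_j\int_\D h_jf\,d\mu$ with
$g_j,h_j\in L^2(\D)$, $j=1,2$. Then $K$ becomes a fixed operator
multiplied by the number
\[
  \int_\D h_1\,p\,g_2\,d\mu=\frac{2\pi}\tau\,E_\tau(qh_1g_2)(w),
\]
which tends to zero uniformly in $w$ by Lemma~\ref{phase}(ii).
\end{proof}

As in \cite[Section 4]{KT}, the traces of the special solutions are
singled out by the boundary relation together with a normalization.

\begin{theorem}\label{unique}
For $\tau\ge\tau_0$ and $w\in\D$, problem \eqref{beq} has exactly one
solution. It is the trace of the solution $(A,B)$ of \eqref{inteq}, and
\begin{equation}\label{sint}
  s_\tau(w)=\frac\tau\pi\int_\D pA\,d\mu .
\end{equation}
\end{theorem}

\begin{proof}
The substitution $F=e^\Phi A$, $G=e^{\ol\Phi}B$ turns \eqref{sys} into
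\begin{equation}\label{ABsys}
  \dba A=\ol pB,\qquad\del B=pA .
\end{equation}
By Theorem~\ref{traces}, a pair $a,b\in H^{1/2}(\del\D)$ satisfies the
equation in \eqref{beq} if and only if it is the trace of a solution
$A,B\in H^1(\D)$ of \eqref{ABsys}. For such a solution,
\[
  A_0=A-T(\ol pB),\qquad B_0=B-\ol T(pA)
\]
belong to $H^1(\D)$ and are holomorphic and antiholomorphic,
respectively. Hence the trace of $A_0$ has no negative frequencies, and
that of $B_0$ has no positive ones. On the other hand, $p$ has compact
support, so expanding the Cauchy kernels gives, for $|z|=1$,
\[
  T(\ol pB)=\sum_{n\ge1}\frac{z^{-n}}\pi\int_\D\zeta^{n-1}\,\ol pB\,d\mu,
  \qquad
  \ol T(pA)=\sum_{n\ge1}\frac{z^{n}}\pi\int_\D\ol\zeta^{\,n-1}pA\,d\mu .
\]
These traces lie in $H_-$ and $H_+$, respectively. Therefore the
conditions $a-1\in H_-$ and $b\in H_+$ hold if and only if $A_0=1$ and
$B_0=0$, that is, if and only if \eqref{inteq} holds. Since every $L^2$
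solution of \eqref{inteq} is an $H^1$ solution of \eqref{ABsys},
Lemma~\ref{neumann} gives existence and uniqueness. The term $n=1$ of
the second series gives \eqref{sint}.
\end{proof}

\section{From $s_\tau$ to $\gamma$}\label{recover}

In this section we prove \eqref{formula}. The main point is that the
Cauchy transforms of $p$ are small in the mean over $w$.

\begin{lemma}\label{mean}
There is an absolute constant $C$ such that, for $\tau\ge2$,
\[
  \int_\D\bigl(\|Tp\|^2+\|\ol Tp\|^2\bigr)\,d\mu(w)
  \le CM^2\,\frac{\log\tau}{\tau^2}.
\]
\end{lemma}

\begin{proof}
Fix $z\in\D$. Let $g_z(\zeta)=q(\zeta)/(z-\zeta)$ when
$|\zeta-z|\ge1/\tau$, and $g_z(\zeta)=0$ otherwise. This function does
not depend on $w$, and $\|g_z\|^2\le2\pi M^2\log(2\tau)$. Splitting the
integral $Tp(z)$ at $|\zeta-z|=1/\tau$ gives
\[
  |Tp(z)|\le\frac2\tau\bigl(M+|E_\tau g_z(w)|\bigr).
\]
Square this, integrate in $w$ using Lemma~\ref{phase}(i), and then
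integrate in $z$. For $\ol T$, replace $z-\zeta$ by $\ol z-\ol\zeta$.
\end{proof}

\begin{theorem}\label{limit}
As $\tau\to\infty$, we have $s_\tau\to\del\log\gamma$ and
$\ol Ts_\tau\to\log\gamma$ in $L^1(\D)$.
\end{theorem}

\begin{proof}
Insert $A=1+T(\ol pB)$ in \eqref{sint}. The kernel of $T$ is
antisymmetric, so
\[
  s_\tau(w)=2E_\tau q(w)-\frac\tau\pi\int_\D(Tp)\,\ol pB\,d\mu .
\]
The Cauchy--Schwarz inequality and \eqref{Bbound} give
\[
  |s_\tau(w)-2E_\tau q(w)|
  \le\frac{2M\tau}\pi\,\|Tp\|\,\|\ol Tp\|
  \le\frac{M\tau}\pi\bigl(\|Tp\|^2+\|\ol Tp\|^2\bigr).
\]
By Lemma~\ref{mean}, the integral of the right side over $w\in\D$ is
$O(\tau^{-1}\log\tau)$. By Lemma~\ref{phase}(i),
$2E_\tau q\to2q=\del\log\gamma$ in $L^2(\D)$. This proves the first
limit. The second follows on applying $\ol T$, since $\log\gamma$ has
compact support in $\D$.
\end{proof}

As $\gamma$ is continuous, \eqref{formula} determines it at every
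point. Together with the appendix, this proves Theorem~\ref{main}.

\section*{Appendix}

The reduction to the disc is known, and we include a proof to keep the
paper self-contained. Finding boundary values from singular solutions
is an idea of Alessandrini \cite{alessandrini}. The passage to a larger
domain is due to Nachman \cite{nachman}, and its variational form is
taken from \cite[Section 2]{AP}. The form $\langle\dnmap f,g\rangle$ is
unchanged by a dilation of the plane, so we may suppose that
$\ol\Om\subset\D$. We do not assume that $\Om$ is simply connected.

\begin{lemmaA}
Let $\Om$ and $\gamma$ be as in Theorem~\ref{main}, with
$\ol\Om\subset\D$. Then $\gamma$ has a positive Lipschitz extension
$\gamma'$ to $\ol\D$, equal to $1$ near $\del\D$, whose Dirichlet to
Neumann map $\Lambda_{\gamma'}$ on $\del\D$ can be computed from
$\dnmap$.
\end{lemmaA}

\begin{proof}
We first find $\gamma$ at a point $z_0\in\del\Om$. Let $\nu$ be the
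outer unit normal there, and for small $t>0$ put
\[
  z_t=z_0+t\nu,\qquad h_t(z)=\log|z-z_t|,\qquad
  N_t=\int_\Om|\nabla h_t|^2\,d\mu .
\]
Since $|\nabla h_t|=|z-z_t|^{-1}$ and $\Om$ contains a sector with
vertex $z_0$, Fatou's lemma shows that $N_t\to\infty$ as $t\to0$. For
small $t$ the point of $\ol\Om$ nearest to $z_t$ is $z_0$, so
$|z-z_0|\le2|z-z_t|$ in $\Om$. Hence
$|\gamma-\gamma(z_0)|\,|\nabla h_t|$ is bounded in $\Om$, uniformly in
$t$.

Let $u_t$ solve \eqref{cond} with the same trace as $h_t$. Dirichlet's
principle gives $\int_\Om|\nabla u_t|^2\,d\mu=O(N_t)$. Also
$\int_\Om\nabla u_t\cdot\nabla h_t\,d\mu=N_t$, because $h_t$ is harmonic
in $\Om$. Therefore
\[
  \langle\dnmap h_t,h_t\rangle-\gamma(z_0)N_t
  =\int_\Om(\gamma-\gamma(z_0))\,\nabla u_t\cdot\nabla h_t\,d\mu
  =O(N_t^{1/2}),
\]
and so $\gamma(z_0)=\lim_{t\to0}\langle\dnmap h_t,h_t\rangle/N_t$.

Now $\gamma|_{\del\Om}$ is known, and with it its Lipschitz constant
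$L$. McShane's extension
\[
  \tilde\gamma(z)=\min_{\zeta\in\del\Om}\bigl(\gamma(\zeta)+L|z-\zeta|\bigr)
\]
is positive and Lipschitz, and it agrees with $\gamma$ on $\del\Om$.
Choose $\chi\in C_0^\infty(\D)$ with $0\le\chi\le1$ and $\chi=1$ on
$\ol\Om$. Set $\gamma'=\gamma$ in $\Om$ and
$\gamma'=1-\chi+\chi\tilde\gamma$ in $\ol\D\setminus\Om$. The two pieces
agree on $\del\Om$, so $\gamma'$ is Lipschitz. It is positive, equal to
$1$ near $\del\D$, and known outside $\Om$.

Finally, let $f\in H^{1/2}(\del\D)$ be real. Dirichlet's principle,
applied in $\D$ and in $\Om$, gives
\[
  \langle\Lambda_{\gamma'}f,f\rangle
  =\min_u\Bigl(\int_{\D\setminus\Om}\gamma'|\nabla u|^2\,d\mu
  +\bigl\langle\dnmap(u|_{\del\Om}),u|_{\del\Om}\bigr\rangle\Bigr),
\]
where $u$ ranges over the real functions in $H^1(\D)$ with trace $f$.
The right side contains only known quantities, and polarization gives
$\Lambda_{\gamma'}$.
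\end{proof}

\begin{thebibliography}{99}

\bibitem{alessandrini}
G. Alessandrini, \emph{Singular solutions of elliptic equations and the
determination of conductivity by boundary measurements}, J. Differential
Equations \textbf{84} (1990), 252--272.

\bibitem{AFR}
K. Astala, D. Faraco and K. M. Rogers, \emph{Rough potential recovery in
the plane}, arXiv:1304.1317.

\bibitem{AIM}
K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential
equations and quasiconformal mappings in the plane}, Princeton
University Press, 2009.

\bibitem{AP}
K. Astala and L. P\"aiv\"arinta, \emph{Calder\'on's inverse conductivity
problem in the plane}, Ann. of Math. \textbf{163} (2006), 265--299.

\bibitem{AP2}
K. Astala and L. P\"aiv\"arinta, \emph{A boundary integral equation for
Calder\'on's inverse conductivity problem}, Collect. Math., Vol. Extra
(2006), 127--139.

\bibitem{blasten}
E. Bl{\aa}sten, \emph{The inverse problem of the Schr\"odinger equation
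in the plane; a dissection of Bukhgeim's result}, arXiv:1103.6200.

\bibitem{BTW}
E. Bl{\aa}sten, L. Tzou and J.-N. Wang, \emph{Uniqueness for the inverse
boundary value problem with singular potentials in 2D}, Math. Z.
\textbf{295} (2020), 1521--1535.

\bibitem{BU}
R. M. Brown and G. Uhlmann, \emph{Uniqueness in the inverse conductivity
problem for nonsmooth conductivities in two dimensions}, Comm. Partial
Differential Equations \textbf{22} (1997), 1009--1027.

\bibitem{bukhgeim}
A. L. Bukhgeim, \emph{Recovering a potential from Cauchy data in the
two-dimensional case}, J. Inverse Ill-Posed Probl. \textbf{16} (2008),
19--33.

\bibitem{calderon}
A. P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on
Numerical Analysis and its Applications to Continuum Physics, Soc.
Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem{CW}
C. I. C\^arstea and J.-N. Wang, \emph{Uniqueness for the inverse
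Schr\"odinger problem in the plane with $L^p$ potentials, $p>1$},
arXiv:2609.28046.

\bibitem{harrach}
B. Harrach, \emph{The planar Calder\'on problem with local boundary
measurements}, arXiv:2612.41631.

\bibitem{KT}
K. Knudsen and A. Tamasan, \emph{Reconstruction of less regular
conductivities in the plane}, arXiv:math/0110298; Comm. Partial
Differential Equations \textbf{29} (2004), 361--381. Our references are
to the 2001 preprint.

\bibitem{LTV}
E. Lakshtanov, J. Tejero and B. Vainberg, \emph{Uniqueness in the inverse
conductivity problem for complex-valued Lipschitz conductivities in the
plane}, SIAM J. Math. Anal. \textbf{49} (2017); arXiv:1703.04905.

\bibitem{nachman}
A. I. Nachman, \emph{Global uniqueness for a two-dimensional inverse
boundary value problem}, Ann. of Math. \textbf{143} (1996), 71--96.

\bibitem{NRT}
A. Nachman, I. Regev and D. Tataru, \emph{A nonlinear Plancherel theorem
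with applications to global well-posedness for the defocusing
Davey--Stewartson equation and to the inverse boundary value problem of
Calder\'on}, Invent. Math. \textbf{220} (2020), 395--451.

\bibitem{tejero}
J. Tejero, \emph{Reconstruction of rough potentials in the plane},
arXiv:1811.09481.

\bibitem{vekua}
I. N. Vekua, \emph{Generalized analytic functions}, Pergamon Press, 1962.

\end{thebibliography}

\end{document}
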